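\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\cN}{{\cal N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A NON-GEOMETRICAL COMPACTIFICATION \\ WITH HODGE NUMBERS $(0,0)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct an exactly solvable Type II vacuum in four dimensions whose only massless fields are $\cN=2$ supergravity and the universal hypermultiplet. Its effective Hodge numbers are $(0,0)$, while the smallest previously known were $(1,1)$. We prove that no model obeying the usual rules for real free fermions has this spectrum. We also give a Type I descendant with a single chiral multiplet and pure $SO(4)$ super Yang--Mills theory.
\end{abstract}

\section{Introduction}

Most supersymmetric string vacua contain massless scalars that are not observed, and it is natural to ask how many of them can be removed while keeping an exact world-sheet description. Asymmetric orbifolds \cite{nsv} are well suited to this question. In a Type IIB vacuum with $\cN=1_L+1_R$ supersymmetry the dilaton lies in a hypermultiplet, and the numbers of hyper- and vector multiplets define effective Hodge numbers $h_{11}=n_h-1$ and $h_{21}=n_v$. Anastasopoulos, Bianchi, Morales and Pradisi \cite{abmp,pradisi} combined chiral twists and shifts on the $SO(12)$ torus and reached $(h_{11},h_{21})=(1,1)$. The unoriented projection of their model has two chiral multiplets. The pair $(1,1)$ was later realized by Calabi--Yau manifolds \cite{braun}. It is also the minimum in the recent classification of order-two T-folds on the $SO(12)$ lattice by Faraggi, Groot Nibbelink and Percival \cite{fgp}, who leave other lattices open. Vacua with only the gravity and dilaton multiplets are known for $\cN=4$ \cite{islands} and for $\cN=2_L+0_R$, where the dilaton lies in a vector multiplet \cite{djk}. To our knowledge, none was known in the class $\cN=1_L+1_R$, the one that contains the Calabi--Yau compactifications.

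In Section 2 we construct such a vacuum. It has Hodge numbers $(0,0)$, the lowest possible. We keep the $\Z_2^4$ group of chiral twists of Ref.~\cite{abmp}, and the idea of lifting twisted states by shifts, but we use a different action on the $SU(2)^6$ torus. In Section 3 we show that no enlargement of the free-fermion scans of Refs.~\cite{abmp,pradisi,fgp} could reach $(0,0)$, because of a condition on fourfold intersections that they impose. In Section 4 we build a Type I descendant whose only massless scalars, closed or open, are the dilaton and its axion. All spectra are at string tree level.

\section{A Four-dimensional Model with $\cN=1_L+1_R$}

A circle at the self-dual radius has state space $L_0\otimes\bar L_0\oplus L_1\otimes\bar L_1$, where $L_0$ and $L_1$ are the $SU(2)_1$ modules of weights $0$ and $\frac14$. Its symmetry group is $(SU(2)_L\times SU(2)_R)/\Z_2$. We write the elements as pairs of unit quaternions, with $(-1;-1)=1$, and take $\partial X_L$ and $\bar\partial X_R$ along $\mathbf k$. Set
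\begin{equation}
A=(\mathbf i;\mathbf k),\qquad B=(\mathbf k;\mathbf i),\qquad z=(-1;1).
\end{equation}
Since $A^2=B^2=ABA^{-1}B^{-1}=(-1;-1)$, these generate a group $\Z_2^3$. The element $A$ is a known order-two lift of T-duality \cite{lift}: it reflects $X_L$ and shifts $X_R$. The element $B$ does the opposite, and $z$ is a pure shift. We call the six elements other than $1$ and $z$ non-central.

Take six such circles, labelled $(i,\pm)$ with $i$ defined modulo 3. Let
\[
G=\{1,g_1,g_2,g_3\}\times\{1,\bar g_1,\bar g_2,\bar g_3\}\cong\Z_2^4
\]
act on them by
\begin{equation}\label{action}
\begin{array}{c|ccc|ccc}
 & g_i & g_{i+1} & g_{i+2} & \bar g_i & \bar g_{i+1} & \bar g_{i+2}\\ \hline
(i,+) & z & A & zA & 1 & B & B\\
(i,-) & 1 & A & A & z & B & zB
\end{array}
\end{equation}
Each row is a homomorphism onto $\Z_2^3$. A world-sheet fermion is reflected together with its boson, so both supercurrents are invariant. On the three complex left-moving internal fermions, $g_1$ acts as ${\rm diag}(1,-1,-1)\in SU(3)$, and $g_2,g_3$ act as its cyclic permutations. The embedding $SU(3)\subset Spin(8)$ fixes the action in the Ramond sector. The $\bar g_i$ act in the same way on the right-moving fermions.

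\begin{theorem}\label{main}
The orbifold of Type IIB or Type IIA by the action \eqref{action} is free of anomalies. For every choice of discrete torsion it has $\cN=1_L+1_R$ supersymmetry, and its massless spectrum consists of the supergravity multiplet and the universal hypermultiplet. Thus $(h_{11},h_{21})=(0,0)$. All twisted states have $\alpha'M^2\ge\frac12$.
\end{theorem}

\begin{proof}
\emph{Twisted sectors.} With sums over $n\in\Z$, define
\[
\chi_0=\frac1\eta\sum q^{n^2},\qquad \chi_1=\frac1\eta\sum q^{(n+1/2)^2},\qquad \xi=\frac1\eta\sum q^{(n+1/4)^2}.
\]
Both components of a non-central element are conjugate to $e^{i\pi J^3}$, whose trace is $\eta^{-1}\sum(-1)^nq^{n^2}$ on $L_0$ and zero on $L_1$. The traces on one circle, and the twisted sectors obtained from them by $\tau\to-1/\tau$, are therefore
\[
\begin{array}{lll}
1: & P_+=|\chi_0|^2+|\chi_1|^2 & \longrightarrow\quad P_+,\\[2pt]
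z: & P_-=|\chi_0|^2-|\chi_1|^2 & \longrightarrow\quad W=\chi_0\bar\chi_1+\chi_1\bar\chi_0,\\[2pt]
\mbox{non-central}: & R=|\vartheta_3\vartheta_4|/|\eta|^2 & \longrightarrow\quad |\vartheta_2\vartheta_3|/|\eta|^2=2|\xi|^2 .
\end{array}
\]
For the fermions we use the standard supersymmetric characters \cite{as}
\[
Q_\pm=(V_4O_4-C_4C_4)\pm(O_4V_4-S_4S_4),\qquad
Q_t=O_4C_4-S_4O_4+V_4S_4-C_4V_4 ,
\]
always keeping space-time bosons and fermions distinct. Here $Q_+=V_8-S_8$ has lowest weight $\frac12$, and $Q_-$ is the trace with a reflection inserted. Its $S$-transform $Q_t$ has lowest weight $\frac14$. Let $Z[g,h]$ be the trace of $h$ in the $g$-twisted sector, without the non-compact bosons. Multiplying the factors prescribed by \eqref{action} gives Table~\ref{tab}.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{||c|c|c|c||}\hline
$g$ & $Z[1,g]$ & $Z[g,1]$ & lowest $h_L+h_R$\\ \hline\hline
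$1$ & $|Q_+|^2P_+^6$ & $|Q_+|^2P_+^6$ & $1$\\ \hline
$g_i$ & $Q_-\bar Q_+P_+P_-R^4$ & $16\,Q_t\bar Q_+P_+W|\xi|^8$ & $3/2$\\ \hline
$\bar g_i$ & $Q_+\bar Q_-P_+P_-R^4$ & $16\,Q_+\bar Q_tP_+W|\xi|^8$ & $3/2$\\ \hline
$g_i\bar g_i$ & $|Q_-|^2P_-^2R^4$ & $16\,|Q_t|^2W^2|\xi|^8$ & $3/2$\\ \hline
$g_i\bar g_j$, $i\ne j$ & $|Q_-|^2R^6$ & $64\,|Q_t|^2|\xi|^{12}$ & $5/4$\\ \hline
\end{tabular}
\caption{The sixteen sectors of the $(0,0)$ model.}\label{tab}
\end{table}

\emph{Consistency.} We use the following result \cite{ffrs,gv}. A finite symmetry group $G$ of a unitary rational CFT carries a class $\omega\in H^3(G,U(1))$. If $\omega$ is trivial, the orbifold is defined on surfaces of every genus, uniquely up to discrete torsion. For $G=\Z_2$, the class is trivial exactly when the spins $h_L-h_R$ of the twisted sector lie in $\frac12\Z$.

To treat all spin structures at once we use the bosonic string map \cite{lls}. On each side, replace the eight fermions by $(E_8)_1=O_8O_8'+V_8V_8'+S_8S_8'+C_8C_8'$, with $G$ acting on the unprimed factor. The primed current algebra survives in the orbifold and only records the conjugacy class. Stripping it off and keeping the classes $V$ and $S$ is the GSO projection. A reflection acts on $E_8$ as the shift $(\frac12,-\frac12,0^6)$, so its twisted weights lie in $\frac14+\frac12\Z$, like those of $Q_t$.

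The factors $Q_t$, $\bar Q_t$ and $W$ have spins in $\frac14+\frac12\Z$, and the other factors of $Z[g,1]$ have spins in $\frac12\Z$. Each $Z[g,1]$ in Table~\ref{tab} contains an even number of factors of the first kind. Hence $\omega$ is trivial on all fifteen subgroups of order two.

This suffices, as in Vafa's analysis of abelian orbifolds \cite{vafa}. Let $x_1,\dots,x_4$ be coordinates on $G$. The group $H^3(G,U(1))\cong\Z_2^{14}$ has as a basis the cocycles $(-1)^{x_a(g)x_b(g')x_c(g'')}$ with $a=b=c$, $a<b=c$ or $a<b<c$ \cite{dwp}. Such a cocycle is non-trivial on $\{1,g\}$ exactly when $x_a$, $x_ax_b$ or $x_ax_bx_c$, respectively, equals 1 at $g$. These square-free monomials are linearly independent functions on $G$. A class that is trivial on every $\{1,g\}$ is therefore trivial.

\emph{Spectrum.} A physical state has $h_L=h_R$ and $\alpha'M^2=2(h_L+h_R-1)$. By the last column of Table~\ref{tab}, twisted states have $\alpha'M^2\ge\frac12$ before any projection. An untwisted massless state has all circles in their vacuum, so it lies in $(8_v+8_s)\otimes(8_v+8_{s,c})$. Each of these octets decomposes under $SU(3)$ as $1+1+3+\bar3$. No vector of the left $3+\bar3$ is fixed by all the $g_i$, and these act trivially on the right factor. The same holds with the two sides exchanged. The invariant states are thus the products of the left and right singlets, which have helicities $\pm1,\pm\frac12$ on each side. These sixteen states are the graviton, two gravitini, the graviphoton, two Weyl fermions and four real scalars.
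\end{proof}

In particular, the internal theory is an $N=(2,2)$ superconformal theory with $c=9$ that has the spectral flow operators of a Calabi--Yau model but no marginal $(c,c)$ or $(a,c)$ operator.

We shall need the full torus amplitude. If $g$ and $h$ generate a group $H$ of order four, then $Z[g,h]=0$. Indeed, the kernels of the six actions \eqref{action} are $\{1,g_i\}$ and $\{1,\bar g_i\}$, so $H$ acts faithfully on some circle. If its image there contains $z$, a modular transformation turns the factor of that circle into the trace of a non-central element on $L_0\otimes\bar L_1\oplus L_1\otimes\bar L_0$, which vanishes. Otherwise the left components of $g$ and $h$ anticommute. The $g$-twisted sector of the circle is a sum of two modules, labelled by the two lifts of $g$ to $SU(2)\times SU(2)$. Then $h$ exchanges them and again has zero trace. Up to the usual measure, we obtain
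\begin{equation}\label{torus}
{\cal T}=\frac1{16|\eta|^4}\Big(\sum_{g}Z[1,g](\tau)+\sum_{g\ne1}\big(Z[g,1](\tau)+Z[g,1](\tau+1)\big)\Big).
\end{equation}
The prefactors 16 and 64 in Table~\ref{tab} confirm that the twisted multiplicities are integers.

\section{Four-dimensional Models with Real Fermions}

We now turn to the framework of Refs.~\cite{abmp,pradisi,fgp}. The fermions are $\psi^{1\ldots8},y^{1\ldots6},w^{1\ldots6}$ and their right-moving partners, with $\psi^{7,8}$ along space-time and internal supercurrent $\sum_k\psi^ky^kw^k$. Twists and shifts are the sets $I_k=\{\psi^k,y^k\}$ and $\sigma_k=\{y^k,w^k\}$. A model is based on a group $\Xi$ of sets of fermions, added by symmetric difference, each preserving the two supercurrents up to sign. The group contains the set $F$ of all fermions, $S=\{\psi^{1\ldots8}\}$ and $\tilde S=\{\tilde\psi^{1\ldots8}\}$. Every $\alpha\in\Xi$ obeys $n(\alpha)=0$ mod 8, where $n$ counts left minus right fermions. It follows that $n(\alpha\cap\gamma)=0$ mod 4. As usual, the gravitini are taken to lie in the sectors $S$ and $\tilde S$. The scans also impose the condition of Ref.~\cite{abk} on the basis sets,
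\begin{equation}\label{quartic}
n(b_\alpha\cap b_\beta\cap b_\gamma\cap b_\delta)=0\ \ {\rm mod}\ 2 .
\end{equation}

\begin{theorem}\label{nogo}
No such model obeying \eqref{quartic} has $\cN=1_L+1_R$ and $(h_{11},h_{21})=(0,0)$, whatever the number of basis sets and the choice of GSO phases.
\end{theorem}

This does not conflict with Theorem~\ref{main}. It was observed in Refs.~\cite{klst,cchl} that no quartic constraint is needed, and the proof of Theorem~\ref{main} does not use the fermionic rules. If one fermionizes along the diagonals of the three square tori, the model of Section 2 has the sets $S$, $\tilde S$, the three shifts $\sigma_{2i-1,2i}\bar\sigma_{2i-1,2i}$, and
\[
b_1=I_{3456}\,\bar\sigma_{1245},\qquad b_2=I_{1256}\,\bar\sigma_{1346},
\]
together with their mirrors $\bar b_1,\bar b_2$. Indeed $\sigma_{12}\bar\sigma_{12}\cap b_2\cap\bar b_1\cap\bar b_2=\{y^1\}$.

\begin{proof}
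Assume that the only massless states are the sixteen universal ones, in the sectors $\emptyset,S,\tilde S,S+\tilde S$. We shall find four sets with exactly one fermion in common.

\emph{Projections.} Only disjoint pairs $\alpha,\gamma\in\Xi$ contribute to the torus amplitude. Their GSO phase defines a parity $\nu(\alpha,\gamma)\in\Z_2$. An oscillator configuration in the sector $\alpha$ gives physical states exactly when, for all $\gamma$ disjoint from $\alpha$, the number of its oscillators in $\gamma$ equals $\nu(\alpha,\gamma)$ mod 2. The standard rules for the phases \cite{abk} say that $\nu$ is additive in $\gamma$ and that
\[
\nu(\alpha,\gamma)+\nu(\gamma,\alpha)=\epsilon(\alpha)+\epsilon(\gamma),\qquad \nu(\alpha,F+\alpha)=n(\alpha)/8 ,
\]
where $\epsilon$ is the space-time fermion number of the sector.

Let $D\subset\Xi$ consist of the sets without space-time fermions. For $e\in D$ disjoint from $\alpha$, write $\pr\alpha e=\nu(\alpha,e)$. On disjoint sets this pairing is additive in both arguments and symmetric on $D$, and
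\begin{equation}\label{pairing}
\pr{F+e}{e}=n(e)/8,\qquad \pr Se=\pr{\tilde S}e=0 .
\end{equation}
The last two equations, with $\nu(S,\tilde S)=1$, express the survival of the gravitini.

\emph{Twists and shifts.} A set $d\in D$ meets each triple $\{\psi^k,y^k,w^k\}$ in zero or two fermions. We say that it twists the direction $k$ if it contains $\psi^k$, and shifts it if it contains $y^k$ and $w^k$. By intersecting with $S$ and $\tilde S$ we see that $d$ twists zero or four directions on each side. After relabelling, the non-trivial left twists are thus among the three that fix a plane $\{2i-1,2i\}$, and likewise on the right. The state $\psi^k\tilde\psi^l|0\rangle$ survives if every $d$ contains both fermions or neither. This must fail unless $k,l\in\{7,8\}$, so the twists form the full group $\Z_2^2\times\Z_2^2$. We say that $d$ has type $(i,j)$ if its twists fix the left plane $i$ and the right plane $j$, with the label 0 for no twist. The pure shifts, of type $(0,0)$, form a group $D_0$ containing $u=F+S+\tilde S$. Level matching reads
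\begin{equation}\label{lm}
\#\{\mbox{left directions shifted by }d\}=\#\{\mbox{right directions shifted by }d\}\ \ {\rm mod}\ 4 .
\end{equation}

Let $\ell_i(d)=|d\cap\{w^{2i-1},w^{2i}\}|$ mod 2, and define $\bar\ell_j$ similarly. For $i,j\neq0$, Eq.~\eqref{lm} gives $\ell_i=\bar\ell_j$ on sets of type $(i,j)$. The six parities of a pure shift are therefore all equal, and we call it even or odd accordingly.

Call a set \emph{full} if it meets all twelve triples. Call $(i,j)$, with $i,j\neq0$, \emph{active} if $D$ contains a full set of that type. By \eqref{lm}, adding $u$ if necessary, this holds exactly when some set of that type has $\ell_i=0$. For such a full set $d$, the ground states of the sector $F+d$ are massless. Their absence requires a subset $e\subset d$ in $D$ with
\begin{equation}\label{kill}
\pr{F+d}{e}=\pr{d+e}{e}+n(e)/8=1 .
\end{equation}
The sets $e$ and $d+e$ give the same condition. Write $d=a+c+\beta_{ij}$, where $a$ and $c$ are the parts on the twisted left and right directions and $\beta_{ij}=\sigma_{2i-1,2i}\bar\sigma_{2j-1,2j}$. Up to $e\to d+e$, either $e\subset\beta_{ij}$ or $e=a+s$ with $s\subset\beta_{ij}$. In the first case $e$ is an even shift, hence equal to $\beta_{ij}$ by \eqref{lm}. In the second case $s$ shifts equally many directions on the two sides. So every active pair satisfies at least one of the following:
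\begin{itemize}
\item[(i)] $\beta_{ij}\in D$;
\item[(ii)] $a$ or $c$ lies in $D$;
\item[(iii)] $a+s\in D$, where $s\subset\beta_{ij}$ shifts one direction on each side.
\end{itemize}

\emph{Step 1: there are no pure twists.} By a pure twist we mean a set that twists four directions on one side and meets no other triple. Suppose that $a\in D$ is one, say of type $(3,0)$. We first claim that
\begin{equation}\label{grav}
\pr as=1\quad\mbox{for some pure shift $s$ disjoint from $a$.}
\end{equation}
Since $\nu(S+a,\tilde S)=1$, the massless state $\tilde\psi^l|S+a\rangle$ survives if, for all $e\in D$ disjoint from $S+a$, one has $\pr{S+a}{e}=1$ exactly when $\tilde\psi^l\in e$. These $e$ have left label 0 or 3. One of them is $u+a$, of type $(3,0)$, and
\[
\pr{S+a}{u+a}=\nu(S+a,F+S+a)+\nu(S+a,\tilde S)=0 .
\]
If \eqref{grav} failed, $\pr{S+a}{e}$ would thus depend only on the right twist of $e$. Every character of the right twist group is carried by some $\tilde\psi^l$, so one of these states would survive. This proves \eqref{grav}, and its mirror holds for pure right twists.

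A set without left twist meets $a$ in a multiple of four fermions, so it shifts all or none of the left directions $1234$. In particular, pure shifts are even. Among two sets of types $(0,1)$, $(0,2)$ and their sum, one has $\ell_3=0$. Adding $a$ to it shows that some $(3,j)$ is active, say $(3,3)$. Put
\[
\beta=\beta_{33},\qquad t=\sigma_{1234},\qquad \bar t=\bar\sigma_{1234},\qquad u=t+\bar t+\beta .
\]
A full set $d$ of type $(3,3)$ equals $a+c+\beta$ or $a+t+c+\beta$. Applying \eqref{lm} to $d+s$ and to $s$ shows that every pure shift $s$ is a sum of some of $t,\bar t,\beta$. Moreover, by \eqref{pairing},
\begin{equation}\label{tt}
\pr{t}{\bar t+\beta}=1\ \mbox{ if }t\in D,\qquad \pr{\bar t}{t+\beta}=1\ \mbox{ if }\bar t\in D .
\end{equation}
Eq.~\eqref{grav} excludes $D_0=\{\emptyset,u\}$. Four cases remain.

(a) $D_0$ is generated by $u,t$. Applying \eqref{grav} to $a$ and to $a+t$ gives $\pr{t}{\bar t+\beta}=0$, contrary to \eqref{tt}.

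(b) $D_0$ is generated by $u,\bar t$. Then $\pr a{\bar t}=1$. The mirror of (a) gives $c\notin D$. Since $t+\beta\in D$, we must have $d=a+c+\beta$. For both $d$ and $d+\bar t$, the only candidate in \eqref{kill} is $e=a$. Hence $\pr{c+\beta}{a}=\pr{c+\bar t+\beta}{a}=0$, contrary to $\pr a{\bar t}=1$.

In the last two cases $\beta\in D$. Then $d+a+\beta$ or $d+a+u$ is a pure right twist, which we now call $c$.

(c) $D_0$ is generated by $u,\beta$. Then $\pr a\beta=\pr c\beta=1$ by \eqref{grav}. For the full set $a+c+u$ the only candidate is $e=\beta$, and $\pr{F+a+c+u}{\beta}=\pr{S+\tilde S+a+c}{\beta}=0$. So \eqref{kill} fails.

(d) $D_0$ is generated by $t,\bar t,\beta$. By \eqref{tt}, $\pr t\beta=\pr{\bar t}\beta=1+\pr t{\bar t}$. For $a'\in\{a,a+t\}$ and $c'\in\{c,c+\bar t\}$, Eqs.~\eqref{grav} and \eqref{kill} require
\begin{gather*}
\pr{a'}\beta=0\ \Rightarrow\ \pr{a'}{\bar t}=1,\qquad \pr{c'}\beta=0\ \Rightarrow\ \pr t{c'}=1,\\
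\pr{a'}\beta=\pr{c'}\beta\ \Rightarrow\ \pr{a'}{c'}=\pr{a'}\beta .
\end{gather*}
If $\pr t{\bar t}=1$, one $a'$ has $\pr{a'}{\bar t}=0$, so $\pr{a'}\beta=1$ for both. The same holds for $c'$. All four $\pr{a'}{c'}$ then equal 1, and their sum gives $\pr t{\bar t}=0$, a contradiction. If $\pr t{\bar t}=0$, choose $a',c'$ with $\pr{a'}\beta=\pr{c'}\beta=0$. Then $\pr{a'+t}{c'+\bar t}=0+1+1+0=0$, whereas the last implication requires the value 1. This completes Step 1 and rules out (ii).

\emph{Step 2: every active pair satisfies (i).} If $\beta_{ij}\in D$, no other pair in row $i$ or column $j$ is active, because adding $\beta_{ij}$ to its full set would violate \eqref{lm}. Suppose that (iii) holds for a full set $d$ of type $(3,3)$. The set $a+s$ has $\ell_3=1$ and $(\bar\ell_1,\bar\ell_2,\bar\ell_3)=(0,0,1)$. For $f$ of type $(0,1)$, the sets $a+s+f$ and $d+f$ have opposite $\ell_3$. So one of $(3,1)$ and $(3,2)$ is active, say $(3,2)$. It cannot satisfy (i), since $(3,3)$ is active. If it satisfied (iii), there would be a set of type $(3,0)$ with right parities $(0,1,0)$. Its sum with $a+s$ would be a pure shift that is neither even nor odd. Hence (iii) never occurs.

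Active pairs therefore share no row or column. An odd shift would make all pairs active, so there is none, and the parities of a set depend only on its type.

\emph{Step 3: there are three active pairs.} Let $M_{ij}$ be the common value of $\ell_i$ and $\bar\ell_j$ on type $(i,j)$. It vanishes exactly for active pairs. By additivity, a set of type $(i,0)$ has
\begin{equation}\label{par}
\ell_i=\sum_jM_{ij},\qquad \bar\ell_j=M_{ij}+\sum_kM_{kj}.
\end{equation}
Eq.~\eqref{lm} modulo 2 then gives $\sum_{kj}M_{kj}=0$. So the number of active pairs is odd, namely one or three. Suppose that $(3,3)$ is the only one. By \eqref{par}, a set of type $(1,0)$ or $(2,0)$ shifts one left direction and one of the right directions $56$. By \eqref{lm} it shifts all or none of the right directions $1234$. Adding two such sets, and $u$ if necessary, gives a set of type $(3,0)$ that shifts none of the right directions $1234$. It has $\ell_3=\bar\ell_3=0$, so by \eqref{lm} it is a pure twist up to $\beta_{33}\in D$. This contradicts Step 1.

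We may thus label the active pairs $(i,i)$. By \eqref{par}, a set $f_1$ of type $(1,0)$ has $\ell_1=0$ and right parities $(0,1,1)$. By \eqref{lm} it shifts the first plane on exactly one side. Adding $\beta_{11}$ if necessary, we get $f_1\cap\beta_{11}=\sigma_{12}$. By the mirror of \eqref{par}, a set $\bar f_2$ of type $(0,2)$ shifts exactly one left direction $k\in\{1,2\}$. A set $f_2$ of type $(2,0)$ twists $k$, so it contains exactly one of $y^k,w^k$. Hence $\beta_{11}\cap f_1\cap f_2\cap\bar f_2$ is a single fermion. The parity of a fourfold intersection is additive in each set, so \eqref{quartic} fails in every basis.
\end{proof}

\section{A Four-dimensional Type I Model}

Let $\Omega$ exchange left- and right-movers together with the circles $(i,+)\leftrightarrow(i,-)$. We take the right GSO projection to be the image of the left one, which is Type IIB in the frame where $\Omega$ preserves the labels of the fermions. By \eqref{action}, $\Omega$ acts on $G$ as the exchange $g_i\leftrightarrow\bar g_i$, which we write $h\mapsto\bar h$. Its fixed subgroup is $\Delta=\{1,g_1\bar g_1,g_2\bar g_2,g_3\bar g_3\}$. We impose the standard one-loop conditions on an open descendant \cite{as}: a particle interpretation in the direct channel, perfect squares in the transverse channel, and tadpole cancellation.

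\begin{theorem}
The model of Theorem~\ref{main} has an open descendant satisfying these conditions. Its massless spectrum is $\cN=1$ supergravity, one neutral chiral multiplet and the vector multiplets of $SO(4)$.
\end{theorem}

\begin{proof}
Split the world-sheet fields into two halves exchanged by $\Omega$. The first half consists of the left-moving fermions, the left-moving non-compact oscillators and the three circles $(i,+)$. Let $X[g,h]$ be its traces, and let $s=h_L-h_R-\frac12$ for its states. For $1\ne d\in\Delta$,
\[
X[1,1]=\frac{Q_+P_+^3}{\eta^2},\qquad X[1,d]=\frac{Q_-P_-R^2}{\eta^2},\qquad X[d,1]=\frac{4\,Q_tW|\xi|^4}{\eta^2}.
\]
The states of $X[d,1]$ have $s\in\frac12\Z$, and $X[d,d]$ is obtained by inserting $(-1)^{2s}$. For $h\ne1,d$, the group generated by $d$ and $h$ contains at most one $\bar g_i$. It thus acts faithfully on some circle $(i,+)$, and $X[d,h]=0$ by the argument preceding \eqref{torus}.

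For $d\in\Delta$ and a character $\lambda$ of $G$, define
\[
X_{d,\lambda}=\frac1{16}\sum_{h\in G}\lambda(h)X[d,h],\qquad \bar\lambda(h)=\lambda(\bar h).
\]
These blocks have non-negative integer multiplicities. For $d=1$ they count eigenspaces of $G$. For $d\ne1$ they are $\frac18$ of the part of $X[d,1]$ with $(-1)^{2s}=\lambda(d)$, and all coefficients of $W$ are even. The sectors of \eqref{torus} twisted by $\Delta$ add up to $\sum_{d,\lambda}X_{d,\lambda}\overline{X_{d,\bar\lambda}}$, and $\Omega$ exchanges the other sectors in pairs. The diagonal terms have $\lambda=\bar\lambda$, which means that $\lambda$ is trivial on $\Delta$. Their blocks sum to
\[
Y=\sum_{d\in\Delta}\,\sum_{\lambda=\bar\lambda}X_{d,\lambda}
=\frac14X[1,1]+\frac14\sum_{1\neq d\in\Delta}\big(X[1,d]+X[d,1]+X[d,d]\big).
\]
All states of $Y$ have integer $s$. On the line ${\rm Re}\,\tau=\frac12$, let $\hat Y=e^{-i\pi/4}Y$. This is real and weights each state by $(-1)^s$. With the measure $d\tau_2/\tau_2^3$, we take
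\begin{equation}\label{direct}
{\cal K}=\frac12Y(2i\tau_2),\qquad {\cal A}=\frac{N^2}2Y\Big(\frac{i\tau_2}2\Big),\qquad
{\cal M}=-\frac N2\hat Y\Big(\frac12+\frac{i\tau_2}2\Big).
\end{equation}
By construction, $\frac12{\cal T}+{\cal K}$ is the graded symmetrization of the diagonal terms. In ${\cal A}+{\cal M}$, each state of $Y$ has multiplicity $N(N-(-1)^s)/2$, that of an antisymmetric or symmetric tensor of $SO(N)$.

Next, $\eta^{-6}Y$ transforms with weight $(-4,0)$ under $SL(2,\Z)$. This is clear for $\eta^{-6}X[1,1]$. The function $\eta^{-6}X[1,d]$ is invariant under $T$, and its $S$-image $\eta^{-6}X[d,1]$ is invariant under $T^2$. It is therefore modular for $\Gamma_0(2)$, and the three terms in parentheses are its sum over cosets. Applying $\tau\to-1/\tau$ and $\tau\to(\tau-1)/(2\tau-1)$ gives, for $x>0$,
\[
Y(i/x)=x^{-1}Y(ix),\qquad \hat Y\Big(\frac12+\frac i{2x}\Big)=x^{-1}\hat Y\Big(\frac12+\frac{ix}2\Big).
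\]
The transverse modulus is $l=1/(2\tau_2)$ for ${\cal K}$ and ${\cal M}$, and $l=2/\tau_2$ for ${\cal A}$. With the measure $dl$, the amplitudes \eqref{direct} become
\begin{equation}
\tilde{\cal K}=2\,Y(il),\qquad \tilde{\cal A}=\frac{N^2}8\,Y(il),\qquad \tilde{\cal M}=-N\,\hat Y\Big(\frac12+il\Big).
\end{equation}
Only the diagonal blocks of ${\cal T}$ propagate, and each state has the total coefficient $\frac18\big(N-4(-1)^s\big)^2$.

In these amplitudes a state of $Y$ is massless when $h_L+h_R=\frac12$. The twisted states have $h_L+h_R\ge\frac34$. The massless states are therefore the $\Delta$-invariant ground states of $Q_+$, of helicities $\pm1,\pm\frac12$, and they have $s=0$. Both the NS-NS and the R-R tadpoles cancel for $N=4$, and the massless open spectrum is a single vector multiplet in the adjoint of $SO(4)$. The massless closed spectrum is the graded symmetric square of the same four states. It contains the graviton, one gravitino, the dilaton, one R-R axion and one Weyl fermion.
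\end{proof}

The value $N=32/2^3$ is the familiar rank reduction due to a quantized $B$-field \cite{bps}. Orthogonal gauge groups also arise in the freely acting $\Z_2\times\Z_2$ orientifold of Ref.~\cite{cdmp}, which keeps the moduli of its three tori. Here the number of chiral multiplets drops from the two of Refs.~\cite{abmp,pradisi} to one, at the price of an open sector with no massless matter. The remaining multiplet contains the dilaton, so it cannot be removed at tree level.

\end{document}
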